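\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\operatorname{Re}}

\title[A quadratic system for $\spin(7)$ metrics]{A quadratic system for $\spin(7)$ metrics with Aloff--Wallach principal orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25, 53C29}
\keywords{$\spin(7)$ holonomy, cohomogeneity one, Aloff--Wallach space}

\begin{document}

\begin{abstract}
We give a short proof of Chi's theorem on complete $\spin(7)$ metrics with principal orbit $N_{k,l}$ and singular orbit $\mathbb{CP}^2$. The theorem provides three families of asymptotically locally conical (ALC) metrics, each ending in an asymptotically conical (AC) metric, with two of the three cones equal. A change of variables turns the holonomy equations into a quadratic gradient system in $\mathbb{R}^3$, and two elementary inequalities control its solutions. The same system shows that the AC member of each family is unique and that conically singular ALC metrics exist for all $(k,l)$.
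\end{abstract}
\maketitle

\section{Introduction}

Since the work of Bryant and Salamon \cite{BS}, cohomogeneity one actions have been a main source of complete metrics with holonomy in $\spin(7)$. An infinite supply of principal orbits is given by the Aloff--Wallach spaces
$$
N_{k,l}=SU(3)/U(1)_{k,l},\qquad U(1)_{k,l}=\{\diag(\zeta^k,\zeta^l,\zeta^{-k-l}) : |\zeta|=1\},
$$
where $k,l\geq 0$ are coprime. The space $N_{k,l}$ is a circle bundle over $SU(3)/T^2$. For each nonzero $i\in\{k+l,l,k\}$ it also fibers over $\mathbb{CP}^2$ with fiber $\mathbb{S}^3/\mathbb{Z}_i$. Coning off these fibers gives an orbifold $M^i_{k,l}$. We treat $k+l$, $l$, $k$ as three labels even when two of the numbers agree.

The holonomy equations for these orbits were studied in \cite{CGLP,KY}, and Reidegeld \cite{Rei} solved them near the singular orbit. Complete families were found for $N_{1,1}$ by Bazaikin \cite{Baz} and Chi \cite{Chi22}, and for $N_{1,0}$ by Lehmann \cite{Leh}. For general $(k,l)$, Chi obtained ALC metrics on two of the three orbifolds in \cite{Chi22} and then proved the following result.

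\begin{theorem}[{\cite[Theorem 1.1]{Chi25}}]\label{thm:main}
Each $M^i_{k,l}$ carries a continuous family $\{\gamma^i_\theta \mid \theta\in(0,\theta_i]\}$ of complete $SU(3)$-invariant $\spin(7)$ metrics with the following properties.
\begin{enumerate}
\item If $\theta<\theta_i$, then $\gamma^i_\theta$ is ALC. Its model is a circle bundle over the $G_2$ cone on the nearly K\"ahler manifold $SU(3)/T^2$.
\item The metric $\gamma^i_{\theta_i}$ is AC. The link of its cone is $(N_{k,l},h^+)$ for $i=k+l$, and $(N_{k,l},h^-)$ for both $i=l$ and $i=k$.
\end{enumerate}
Here $h^+$ and $h^-$ are distinct homogeneous Einstein metrics. They are not isometric if $kl\neq0$.
\end{theorem}

The proof in \cite{Chi25} works inside the Ricci-flat system in eight variables. It establishes the invariance of four regions by analyzing the signs of polynomials of degree up to six. It also uses the classification of invariant Einstein metrics on $N_{k,l}$ and the $G_2$ phase portrait of \cite{ClS}. In their study of instantons on these spaces, Chi and Sol\'e-Farr\'e \cite{CSF} rewrite the equations as a cubic system in three variables.

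Our proof rests on a different normalization, in which the equations become
$$
y_j'=y_j\bigl(3(y_1+y_2+y_3)-8y_j\bigr)-m_j,\qquad j=1,2,3.
$$
The pair $(k,l)$ and the chirality enter only through the constants $m_j$, so all cases are treated at once. The differences of the $y_j$ stay bounded, and the smallest $y_j$ obeys a Riccati inequality. As a result, an unbounded positive solution is ALC. The system is a gradient flow with one positive critical point, so a solution that stays positive and bounded is AC. Apart from the holonomy equations themselves, only textbook facts are used.

Several ingredients come from earlier work. Finding the AC metric between two open sets of parameters is Lehmann's strategy \cite{Leh}, also followed in \cite{Chi25}. The quantity by which we normalize is a coefficient of the $4$-form in Hitchin's flow \cite{Hit}, which is itself a gradient flow, and its evolution equation appears in \cite{CSF}. Gradient systems of the form $y_j'=y_j\partial_jF$ are familiar from population dynamics \cite{Sha}. The local solutions in Section~\ref{sec:local} are Reidegeld's. The Einstein metrics there are classical; compare \cite{PP} for their parametrization by an angle and \cite[Section 3]{Chi25} for the conic on which they lie. We derive both again in the new variables.

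Section~\ref{sec:system} introduces the quadratic system. Section~\ref{sec:local} finds its critical point and the solutions that close up on $\mathbb{CP}^2$. The ALC metrics are constructed in Section~\ref{sec:ALC}. Section~\ref{sec:AC} produces the AC metrics and ends with two consequences that go beyond Theorem~\ref{thm:main}.

\section{The $\spin(7)$ system in three variables}\label{sec:system}

Let $g_1,g_2,g_3$ be the restrictions of $-\frac12\operatorname{tr}(XY)$ to the root spaces of $\mathfrak{su}(3)$ in the matrix positions $(1,2)$, $(1,3)$, $(2,3)$. Let $\eta$ be the invariant $1$-form on $N_{k,l}$ that vanishes on the root spaces and equals $1$ on $\sqrt{-1}\,\diag(k+2l,-2k-l,k-l)$. We consider metrics
\begin{equation}\label{eq:metric}
g=dt^2+a_1^2g_1+a_2^2g_2+a_3^2g_3+f^2\eta^2,
\end{equation}
where $a_j$ and $f$ are positive functions of $t$. Put
$$
m^\pm=\pm\frac{2}{\Delta}(k+l,-l,-k),\qquad \Delta=k^2+kl+l^2 .
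$$
By \cite{Rei} (see also \cite[Section 2]{CSF}), the metric $g$ is induced by a parallel $\spin(7)$-structure, and is therefore Ricci-flat, if
\begin{equation}\label{eq:spin7}
\frac{\dot a_j}{a_j}=\frac{a_1^2+a_2^2+a_3^2-2a_j^2}{a_1a_2a_3}-\frac{m_j}{4}\frac{f}{a_j^2},
\qquad
\frac{\dot f}{f}=\sum_{j}\frac{m_j}{4}\frac{f}{a_j^2}
\end{equation}
holds with $m=m^+$ or $m=m^-$. The sign is the chirality. In both cases $m\neq0$ and $m_1+m_2+m_3=0$.

The metric is \emph{AC} if $a_j/t$ and $f/t$ have positive limits as $t\to\infty$. It is \emph{ALC} if $a_j/t\to1$ and $f\to\ell\in(0,\infty)$. The ALC model $dt^2+t^2(g_1+g_2+g_3)+\ell^2\eta^2$ is the one in Theorem~\ref{thm:main}, since $g_1+g_2+g_3$ is the nearly K\"ahler metric of $SU(3)/T^2$. We will obtain these limits with polynomial rates. The corresponding estimates for derivatives then follow by differentiating \eqref{eq:spin7}.

Define
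$$
r=(a_1a_2a_3f)^{1/4},\qquad y_j=\frac{a_j^2}{r^2},\qquad d\sigma=\frac{f}{2r^2}\,dt .
$$
Rescaling $g$ changes neither $y$ nor $d\sigma$. A prime denotes $d/d\sigma$, and we write $S=y_1+y_2+y_3$ and $P=y_1y_2y_3$. A vector is called \emph{positive} if all its coordinates are positive.

\begin{lemma}\label{lem:system}
This substitution turns \eqref{eq:spin7} into $r'=\frac12Sr$ together with
\begin{equation}\label{eq:y}
y_j'=y_j(3S-8y_j)-m_j,\qquad j=1,2,3.
\end{equation}
Conversely, a positive solution of \eqref{eq:y} determines a solution of \eqref{eq:spin7}, up to scale, by
\begin{equation}\label{eq:back}
r'=\tfrac12Sr,\qquad a_j=r\sqrt{y_j},\qquad f=\frac{r}{\sqrt P},\qquad dt=2r\sqrt P\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:spin7} by $dt/d\sigma=2r^2/f=2a_1a_2a_3/r^2$ gives
\begin{equation}\label{eq:af}
\frac{a_j'}{a_j}=2S-4y_j-\frac{m_j}{2y_j},\qquad \frac{f'}{f}=\sum_j\frac{m_j}{2y_j}.
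\end{equation}
The sum of these four equations is $4r'/r=2S$. Then $y_j'/y_j=2a_j'/a_j-S$ is \eqref{eq:y}. Conversely, logarithmic differentiation of \eqref{eq:back} recovers \eqref{eq:af} from \eqref{eq:y}.
\end{proof}

For positive $y$, the system \eqref{eq:y} has the gradient form
\begin{equation}\label{eq:F}
y_j'=y_j\frac{\partial F}{\partial y_j},\qquad F=\frac32S^2-4\sum_jy_j^2-\sum_jm_j\log y_j .
\end{equation}

\section{The critical point and local existence}\label{sec:local}

\subsection{The cones}

\begin{proposition}\label{prop:p}
The system \eqref{eq:y} has exactly one critical point $p$ in $[0,\infty)^3$. It is positive and hyperbolic.
\end{proposition}

\begin{proof}
Let $\omega=e^{2\pi\sqrt{-1}/3}$. Write $y_j=2R+\re(\omega^jz)$ and $m_j=-\re(\omega^j\mu)$, where $R=S/6$ and $z,\mu\in\mathbb{C}$, $\mu\neq0$. The right side of \eqref{eq:y} becomes
$$
4(R^2-|z|^2)+\re\bigl(\omega^j(\mu-14Rz-4\bar z^2)\bigr).
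$$
The critical points with $R\geq0$ are therefore given by
$$
z=Re^{\sqrt{-1}\phi},\qquad \mu=2R^2\,\Gamma(\phi),\qquad\text{where }\ \Gamma(\phi)=7e^{\sqrt{-1}\phi}+2e^{-2\sqrt{-1}\phi}.
$$
The curve $\Gamma$ winds once around $0$, and
$$
\frac{d}{d\phi}\arg\Gamma=\frac{41-14\cos3\phi}{|\Gamma|^2}>0 .
$$
Hence $(R,\phi)\mapsto2R^2\Gamma(\phi)$ is a diffeomorphism from the cone $\{R=|z|>0\}$ onto $\mathbb{C}\setminus\{0\}$. This gives exactly one critical point, and $p_j=R\,(2+\cos(\phi+2\pi j/3))>0$.

A vector in the kernel of the linearization at $p$ is tangent to the cone and is killed by the differential of this diffeomorphism, so it is zero. By \eqref{eq:F} the linearization equals $\diag(p)\operatorname{Hess}F(p)$, which is similar to a symmetric matrix. Its eigenvalues are thus real and nonzero.
\end{proof}

By \eqref{eq:back} we have $\dot r=S/(4\sqrt P)$. Let $\kappa$ be the value of this expression at $p$. The constant solution $y=p$ represents the Ricci-flat cone $dt^2+t^2h$ with link
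\begin{equation}\label{eq:h}
h=\kappa^2\Bigl(p_1g_1+p_2g_2+p_3g_3+\frac{\eta^2}{p_1p_2p_3}\Bigr).
\end{equation}
In particular $\mathrm{Ric}(h)=6h$. We write $h^\pm$ for the metric obtained from $m^\pm$.

\begin{proposition}\label{prop:distinct}
The metrics $h^+$ and $h^-$ are distinct. If $kl\neq0$, their volumes differ.
\end{proposition}

\begin{proof}
The cone determines $y=p$, and $p$ determines $m$ by \eqref{eq:y}. This proves the first claim.

Put $c=\cos3\phi$ and $c_j=\cos(\phi+2\pi j/3)$, so that $4\prod_j(x-c_j)=4x^3-3x-c$. Taking $x=-2$ gives $P=R^3(26+c)/4$ at $p$. Also $|\mu|=2R^2\sqrt{53+28c}$. The volume of $h$ is proportional to
$$
\kappa^7\sqrt P=\frac{S^7}{4^7P^3}=\frac{\mathrm{const}}{|\mu|}\cdot\frac{\sqrt{53+28c}}{(26+c)^3}.
$$
The number $|\mu|$ is the same for $m^+$ and $m^-$. The last factor is strictly increasing on $[-1,1]$, as its derivative has the sign of $205-70c$. Finally $m_j=8Rp_j(\frac14-c_j)$, so $m_1m_2m_3$ has the sign of $-(11+16c)$. If $kl\neq0$, the values of $c$ for $m^+$ and $m^-$ therefore lie on opposite sides of $-11/16$.
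\end{proof}

\subsection{Solutions near the singular orbit}

\begin{lemma}\label{lem:local}
For every $\lambda\in\mathbb{R}$ and every $m\in\mathbb{R}^3$ with $\sum m_j=0$, the system \eqref{eq:y} has a unique solution $y(\sigma;m,\lambda)$ for small $\sigma>0$ of the form
\begin{equation}\label{eq:ansatz}
y_1=\frac{m_1}{2}\sigma+\sigma^3u_1,\qquad y_2=\frac1{2\sigma}+\sigma u_2,\qquad y_3=\frac1{2\sigma}+\sigma u_3,
\end{equation}
where $u$ is analytic in $s=\sigma^2$ at $0$ and $u_1(0)=\lambda$. For $(m,\lambda)$ in a compact set, $u$ is defined on a common interval $0\le\sigma\leq\sigma_0$ and is jointly continuous in $(\sigma,m,\lambda)$. Moreover,
\begin{equation}\label{eq:scaling}
\epsilon\,y(\epsilon\sigma;m,\lambda)=y(\sigma;\epsilon^2m,\epsilon^4\lambda)\qquad\text{for }\epsilon>0 .
\end{equation}
\end{lemma}

\begin{proof}
With $v=\frac{m_1}2+su_1$, substituting \eqref{eq:ansatz} into \eqref{eq:y} gives
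\begin{equation}\label{eq:u}
\begin{aligned}
2s\,\frac{du_1}{ds}&=v\,(3u_2+3u_3-5v),\\
2s\,\frac{du_2}{ds}&=(\tfrac12+su_2)(3v+3u_3-5u_2)-2u_2-m_2,
\end{aligned}
\end{equation}
and a third equation with the indices $2$ and $3$ exchanged. Since $\sum m_j=0$, the right side is $L(u-u^0)+s\Psi(s,u,m)$, where $\Psi$ is a polynomial and
$$
L=\frac32\begin{pmatrix}0&m_1&m_1\\0&-3&1\\0&1&-3\end{pmatrix},\qquad
u^0=\Bigl(\lambda,\frac{2m_1-m_2}6,\frac{2m_1-m_3}6\Bigr).
$$
The kernel of $L$ is the first axis, which forces $u(0)=u^0$. The eigenvalues of $L$ are $0,-3,-6$, so $\tau^{-L/2}$ is bounded for $0<\tau\leq1$, locally uniformly in $m$. The problem is thus equivalent to
$$
u(s)=u^0+\frac s2\int_0^1\tau^{-L/2}\,\Psi\bigl(\tau s,u(\tau s),m\bigr)\,d\tau .
$$
On a small disc $|s|<s_0$, the right side is a contraction on the holomorphic maps with $|u-u^0|\leq1$, uniformly for $(m,\lambda)$ in a compact set. This gives existence, uniqueness and continuity. Both sides of \eqref{eq:scaling} are solutions of the form \eqref{eq:ansatz} with data $(\epsilon^2m,\epsilon^4\lambda)$, so they agree.
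\end{proof}

On $M^{k+l}_{k,l}$, $M^l_{k,l}$, $M^k_{k,l}$, the coefficient that collapses together with $f$ is $a_1$, $a_2$, $a_3$, respectively. We choose
\begin{equation}\label{eq:choice}
m=m^+\ \text{ for } i=k+l,\qquad m=m^-\ \text{ for } i=l \text{ and } i=k .
\end{equation}
Then $m_j=2i/\Delta>0$ for the collapsing index $j$. The system \eqref{eq:y} is symmetric under simultaneous permutations of $y$ and $m$, so we rename this index $1$.

Let $y^\lambda$ be the solution $y(\,\cdot\,;m,\lambda)$, continued in $\mathbb{R}^3$ to its maximal interval. It is positive for small $\sigma$. While it stays positive, it defines a metric $g^\lambda$ by \eqref{eq:back}. We fix the scale by $r/\sqrt\sigma\to1$ as $\sigma\to0$. The metrics $g^\lambda$ depend continuously on $\lambda$, and no two are rescalings of each other.

\begin{lemma}\label{lem:smooth}
Each $g^\lambda$ extends over $\mathbb{CP}^2\subset M^i_{k,l}$ as a smooth orbifold $\spin(7)$ metric.
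\end{lemma}

\begin{proof}
By \eqref{eq:ansatz}, the functions $\sigma S$, $\sigma P$ and $r/\sqrt\sigma$ are even and analytic, with values $1$, $m_1/8$ and $1$ at $\sigma=0$. Put $\hat f=m_1f/4$. By \eqref{eq:back}, each of $t$, $a_1$, $\hat f$ is odd and analytic in $\sigma$ with derivative $\sqrt{m_1/2}$ at $0$, while $a_2$ and $a_3$ are even. As functions of $t$, therefore, $a_1$ and $\hat f$ are odd and equal to $t+O(t^3)$, and $a_2,a_3$ are even with $a_2(0)=a_3(0)=1/\sqrt2$.

These are the usual smoothness conditions \cite{EW,Rei}, and their sufficiency can be seen directly. The form $\hat\eta=4\eta/m_1$ equals $\pm1$ on the coroot of the collapsing $SU(2)$, so it restricts to the Hopf form of $\mathbb{S}^3$. Along a fiber $\mathbb{C}^2/\mathbb{Z}_i$, with coordinate $x$ and $t=|x|$, we have $|dx|^2=dt^2+t^2(g_1+\hat\eta^2)$. Hence
\begin{align*}
g^\lambda={}&\frac{a_1^2}{t^2}|dx|^2+\frac{t^2-a_1^2}{t^4}(t\,dt)^2+\frac{\hat f^2-a_1^2}{t^4}(t^2\hat\eta)^2\\
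&+\frac{a_2^2+a_3^2}2(g_2+g_3)+\frac{a_2^2-a_3^2}{2t^2}\,t^2(g_2-g_3).
\end{align*}
The five fractions are analytic in $t^2$, and the tensors they multiply are polynomial in $x$. So $g^\lambda$ is smooth and positive definite at $x=0$. The parallel $4$-form extends across this codimension four locus by parallel transport.
\end{proof}

\section{An invariant set for ALC metrics}\label{sec:ALC}

Set
$$
\rho=\max_j\sqrt{|m_j|},\qquad \mathcal D=\{y\in\mathbb{R}^3 : y_1,y_2,y_3>\rho\}.
$$

\begin{lemma}\label{lem:spread}
Along a positive solution of \eqref{eq:y}, the quantity $\max_jy_j-\min_jy_j$ is bounded in forward time.
\end{lemma}

\begin{proof}
Choose $C>\rho$ larger than its value at some initial time, and suppose that it later reaches $C$ for the first time. By symmetry assume $y_1\geq y_2\geq y_3$ at that moment. Then $y_1>C$ and
$$
(y_1-y_3)'=(y_1-y_3)(3y_2-5y_1-5y_3)-m_1+m_3\leq-2C^2+2\rho^2<0 .
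$$
This is impossible at a first crossing.
\end{proof}

\begin{lemma}\label{lem:ALC}
The set $\mathcal D$ is forward invariant. A solution that enters $\mathcal D$ defines a forward complete ALC metric.
\end{lemma}

\begin{proof}
Let $\nu=\min_jy_j$. This function is locally Lipschitz and $S\geq3\nu$, so in $\mathcal D$ we have
$$
\nu'\geq\nu^2-\rho^2>0\qquad\text{almost everywhere}.
$$
Hence $\mathcal D$ is forward invariant, and the solution blows up at a finite time $T$. By Lemma~\ref{lem:spread}, $\nu\to\infty$ and $y_j=\nu+O(1)$ as $\sigma\to T$.

By \eqref{eq:af}, $(\log f)'$ is bounded in $\mathcal D$. Since $T$ is finite, $f$ tends to some $\ell\in(0,\infty)$. It follows that $a_j=f\sqrt{Py_j}\sim\ell\nu^2\to\infty$. The ratios of the $a_j$ are $1+O(1/\nu)$, so \eqref{eq:spin7} gives $\dot a_j=1+O(1/\nu)$. Thus $t\to\infty$ and $a_j/t\to1$. Finally, $t\sim\ell\nu^2$ and \eqref{eq:spin7} give the rates $a_j/t=1+O(t^{-1/2})$ and $f=\ell+O(t^{-1})$.
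\end{proof}

We now sort the parameters into two sets:
\begin{align*}
\mathcal A&=\{\lambda : y^\lambda\text{ stays positive and enters }\mathcal D\},\\
\mathcal B&=\{\lambda : \text{some coordinate of $y^\lambda$ becomes negative}\}.
\end{align*}

\begin{lemma}\label{lem:AB}
The sets $\mathcal A$ and $\mathcal B$ are disjoint and open. For all large $\lambda$ we have $\lambda\in\mathcal A$ and $-\lambda\in\mathcal B$.
\end{lemma}

\begin{proof}
Disjointness is clear. By Lemma~\ref{lem:local}, solutions with nearby $\lambda$ are positive on a common initial interval and depend continuously on $\lambda$ at its endpoint. Since $\mathcal D$ is forward invariant, membership in either set is then an open condition on a compact time interval.

Next apply Lemma~\ref{lem:local} to the compact set of data $(\epsilon^2m,\pm1)$, $0\leq\epsilon\leq1$. Shrink $\sigma_0\leq1$ so that all these solutions satisfy $\pm u_1\geq\frac12$ and $y_2,y_3\geq1$ on $(0,\sigma_0]$. By \eqref{eq:scaling},
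$$
y^\lambda(\epsilon\sigma)=\epsilon^{-1}y(\sigma;\epsilon^2m,\pm1)\qquad\text{for }\lambda=\pm\epsilon^{-4}.
$$
With the plus sign, $y^\lambda$ is positive up to time $\epsilon\sigma_0$, when all its coordinates are at least $\sigma_0^3/(2\epsilon)$. This exceeds $\rho$ for small $\epsilon$. With the minus sign, $2\epsilon\,y_1^\lambda(\epsilon\sigma_0)\leq\epsilon^2m_1\sigma_0-\sigma_0^3$, which is negative for small $\epsilon$.
\end{proof}

\section{The AC metrics}\label{sec:AC}

\begin{lemma}\label{lem:AC}
Suppose that an initially positive solution of \eqref{eq:y} never has a negative coordinate. Then it stays positive. If moreover it never enters $\mathcal D$, then it converges to $p$ as $\sigma\to\infty$, and its metric is forward complete and AC with link \eqref{eq:h}.
\end{lemma}

\begin{proof}
At a zero of $y_j$ we have $y_j'=-m_j$. If $m_j\neq0$, then $y_j$ would change sign there. If $m_j=0$, the plane $y_j=0$ is invariant and cannot be reached. So the solution stays positive.

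Suppose it never enters $\mathcal D$, and consider it from a fixed time onward. Then $\min_jy_j\leq\rho$, so Lemma~\ref{lem:spread} gives a bound $S\leq K$, and the solution exists for all later $\sigma$. If $m_j>0$, then $y_j\geq m_j/(3K)$, because otherwise $y_j'\leq3Ky_j-m_j$ would drive $y_j$ below zero. Hence the function $F$ in \eqref{eq:F} is bounded above along the solution. Since
$$
F'=\sum_j\frac{(y_j')^2}{y_j}\geq\frac{|y'|^2}K,
$$
the function $|y'|^2$ is integrable. As $y''$ is bounded, $y'\to0$. Every limit point of $y$ is therefore critical, and $y\to p$ by Proposition~\ref{prop:p}.

By \eqref{eq:back}, $\log r$ grows linearly in $\sigma$ and $\dot r\to\kappa$. Thus $t\to\infty$ and $r/t\to\kappa$, so the metric is AC with link \eqref{eq:h}. Since $p$ is hyperbolic, the convergence is exponential in $\sigma$ and hence polynomial in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
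By Lemma~\ref{lem:AB}, the number $\lambda_i=\sup(\mathbb{R}\setminus\mathcal A)$ is finite, and $(\lambda_i,\infty)\subset\mathcal A$. It is a boundary point of $\mathcal A$, so it belongs to neither of the disjoint open sets $\mathcal A$ and $\mathcal B$. By Lemmas~\ref{lem:smooth}, \ref{lem:ALC} and \ref{lem:AC}, $g^\lambda$ is a complete $\spin(7)$ metric on $M^i_{k,l}$ for $\lambda\geq\lambda_i$. It is ALC for $\lambda>\lambda_i$ and AC for $\lambda=\lambda_i$.

Put $\gamma^i_\theta=g^{\cot\theta}$ and $\theta_i=\operatorname{arccot}\lambda_i\in(0,\pi)$. In the original labelling, the link depends only on $m$. By \eqref{eq:choice} it is $h^+$ for $i=k+l$ and $h^-$ for $i=l,k$. Proposition~\ref{prop:distinct} distinguishes the two.
\end{proof}

We close with two consequences that were not needed above. For $N_{1,0}$ both are due to Lehmann \cite{Leh}. The second answers the question raised at the end of \cite{Chi25}.

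\begin{proposition}
\leavevmode
\begin{enumerate}
\item If $\lambda<\lambda_i$, the circle fiber of $g^\lambda$ blows up at finite $t$. Thus $g^{\lambda_i}$ is the only AC metric among the $g^\lambda$.
\item For each sign there is a forward complete ALC $\spin(7)$ metric on $(0,\infty)\times N_{k,l}$ that is asymptotic to the cone over $h^\pm$ as $t\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J(y)$ be the Jacobian of \eqref{eq:y}. Its off-diagonal entries in row $j$ equal $3y_j$. The difference $\delta$ of two positive solutions satisfies $\delta'=J(\bar y)\delta$, where $\bar y$ is their midpoint. So once $\delta$ is positive, it remains positive.

At $p$ we have $\operatorname{Hess}F(p,p)=3S^2-8\sum p_j^2=S'=0$. The Hessian is nondegenerate, hence indefinite, so the largest eigenvalue $\beta$ of $J(p)$ is positive. By the Perron--Frobenius theorem, $\beta$ is simple and has a positive left eigenvector $\xi$ and a positive right eigenvector.

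(1) Suppose $\lambda<\lambda_i$ and $\lambda\notin\mathcal B$, so that $y^\lambda$ stays positive. The terms of order $s$ in \eqref{eq:u} give
$$
\delta:=y^{\lambda_i}-y^\lambda=(\lambda_i-\lambda)\,\sigma^3\bigl(1,\tfrac3{10},\tfrac3{10}\bigr)+O(\sigma^5).
$$
Hence $\delta$ stays positive and $y^\lambda$ cannot blow up. It therefore avoids $\mathcal D$, and $y^\lambda\to p$ by Lemma~\ref{lem:AC}. So $\delta\to0$. But $(\xi\cdot\delta)'\geq\frac\beta2\,\xi\cdot\delta>0$ for large $\sigma$, a contradiction. Thus $\lambda\in\mathcal B$. At the first zero of $P$, both $t$ and $r>0$ are finite, and $f=r/\sqrt P\to\infty$.

(2) One branch of the strong unstable curve belonging to $\beta$ is a solution with $y\to p$ as $\sigma\to-\infty$ and with $y-p$ positive. This positivity persists. The solution cannot converge to $p$ in forward time, because $F$ strictly increases from the value $F(p)$. By Lemmas~\ref{lem:AC} and~\ref{lem:ALC}, it enters $\mathcal D$ and is ALC. As $\sigma\to-\infty$ we have $r\to0$ and $\dot r\to\kappa$, which gives the conical singularity at finite distance.
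\end{proof}

\begin{thebibliography}{CGLP}

\bibitem[Baz]{Baz} Ya.~V. Bazaikin, \emph{On the new examples of complete noncompact Spin(7)-holonomy metrics}, Siberian Math. J. \textbf{48} (2007).

\bibitem[BS]{BS} R.~Bryant and S.~Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. \textbf{58} (1989).

\bibitem[Chi22]{Chi22} H.~Chi, \emph{Spin(7) metrics of cohomogeneity one with Aloff--Wallach spaces as principal orbits}, J. Geom. Anal. \textbf{32} (2022); arXiv:2101.09676.

\bibitem[Chi25]{Chi25} H.~Chi, \emph{Cohomogeneity one Spin(7) metrics with generic Aloff--Wallach spaces as principal orbits}, arXiv:2512.21267.

\bibitem[CSF]{CSF} H.~Chi and E.~Sol\'e-Farr\'e, \emph{Gauge theory on cohomogeneity one Spin(7)-manifolds from Aloff--Wallach spaces}, arXiv:2610.27686.

\bibitem[ClS]{ClS} R.~Cleyton and A.~Swann, \emph{Cohomogeneity-one $G_2$-structures}, J. Geom. Phys. \textbf{44} (2002).

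\bibitem[CGLP]{CGLP} M.~Cveti\v{c}, G.~W. Gibbons, H.~L\"u and C.~N. Pope, \emph{Cohomogeneity one manifolds of Spin(7) and $G_2$ holonomy}, Phys. Rev. D \textbf{65} (2002); arXiv:hep-th/0108245.

\bibitem[EW]{EW} J.-H. Eschenburg and M.~Y. Wang, \emph{The initial value problem for cohomogeneity one Einstein metrics}, J. Geom. Anal. \textbf{10} (2000).

\bibitem[Hit]{Hit} N.~Hitchin, \emph{Stable forms and special metrics}, Contemp. Math. \textbf{288} (2001).

\bibitem[KY]{KY} H.~Kanno and Y.~Yasui, \emph{On Spin(7) holonomy metric based on $SU(3)/U(1)$}, J. Geom. Phys. \textbf{43} (2002); arXiv:hep-th/0108226.

\bibitem[Leh]{Leh} F.~Lehmann, \emph{Geometric transitions with Spin(7) holonomy via a dynamical system}, Comm. Math. Phys. \textbf{394} (2022); arXiv:2012.11758.

\bibitem[PP]{PP} D.~N. Page and C.~N. Pope, \emph{New squashed solutions of $d=11$ supergravity}, Phys. Lett. B \textbf{147} (1984).

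\bibitem[Rei]{Rei} F.~Reidegeld, \emph{Exceptional holonomy and Einstein metrics constructed from Aloff--Wallach spaces}, Proc. Lond. Math. Soc. \textbf{102} (2011); arXiv:1004.4788.

\bibitem[Sha]{Sha} S.~Shahshahani, \emph{A new mathematical framework for the study of linkage and selection}, Mem. Amer. Math. Soc. \textbf{17} (1979), no.~211.

\end{thebibliography}
\end{document}
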